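\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OFPT}{\mathcal{O}_{FPT}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vl}{\mathbf{l}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vo}{\mathbf{0}}
\newcommand{\vla}{\bm{\lambda}}
\newcommand{\vth}{\bm{\theta}}
\newcommand{\vxi}{\bm{\xi}}
\newcommand{\veta}{\bm{\eta}}
\newcommand{\vrho}{\bm{\rho}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
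\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\title{Counting and Sampling Solutions\\ of Block-structured Integer Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constraint matrix of a \emph{4-block $n$-fold integer program} becomes block diagonal once a few rows and a few columns are deleted. Optimization over such programs was recently shown to be fixed-parameter tractable. We prove that approximate counting and sampling are fixed-parameter tractable as well.

For every separable convex objective $f$, our randomized algorithm approximates the sum of $e^{-f(\vx)}$ over all feasible $\vx$ within a factor $e^{\pm\varepsilon}$, and it samples from the corresponding distribution. Its running time is a function of the block parameters times a fixed polynomial in $1/\varepsilon$ and the binary input length. Exact counting is \#P-hard even for constant parameters. To our knowledge, no polynomial-time approximation scheme was known even for $n$-fold programs with fixed blocks. As an application, we sample multiway contingency tables with one long side, under arbitrary margins and cell bounds.

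The algorithm rests on an exact inequality. For an arbitrary integer matrix, weighted solution counts are log-concave in a direction $\vv$ of the right-hand side if and only if every integer step with image $2\vv$ contains a sign-compatible step with image $\vv$. Hence solution counts of $n$-fold programs are periodically log-concave, with a period independent of $n$, and solution counts of totally unimodular programs are log-concave along every line.
\end{abstract}

\noindent\textbf{Keywords:} Integer programming; Graver basis; Approximate counting; Log-concavity; Fixed-parameter tractability

\section{Introduction}

An instance of \textsc{Integer Programming} with a separable convex objective $f(\vx)=\sum_j f_j(x_j)$ has the form
\begin{equation}\tag{IP}\label{IP}
\min\{f(\vx): H\vx=\vb,\ \vl\le\vx\le\vu,\ \vx\in\ZZ^N\}.
\end{equation}
Its \emph{partition function} is
\[
Z=\sum_{\vx\text{ feasible}}e^{-f(\vx)},
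\]
and its \emph{Gibbs distribution} gives each feasible $\vx$ the probability $e^{-f(\vx)}/Z$. For $f=0$ these are the number of solutions and the uniform distribution. When $f$ is scaled up, the distribution concentrates on the optimal solutions. Sampling therefore contains optimization, and it can only be tractable for special matrices $H$.

A prominent class of such matrices consists of the \emph{4-block $n$-fold matrices}
\[
H=\begin{pmatrix}
C&D_1&D_2&\cdots&D_n\\
B_1&A_1&&&\\
B_2&&A_2&&\\
\vdots&&&\ddots&\\
B_n&&&&A_n
\end{pmatrix}.
\]
Here $C$ and the $B_i$ have $t_B$ columns, the $D_i$ have $s_D$ rows, the $A_i$ have at most $s_A$ rows, and the entries of the $A_i$ and $D_i$ are at most $\Delta$ in absolute value. We do not restrict the widths of the $A_i$ or the entries of $C$ and the $B_i$. If $t_B=0$, then $H$ is an \emph{$n$-fold matrix}.

The theory of these matrices began with a sampling problem. Diaconis and Sturmfels~\cite{DS} proposed to carry out exact statistical tests by a random walk on the contingency tables with given margins. For tables with one long side, the moves needed to connect this set have size independent of the long side~\cite{AT,SS,HS}. These finiteness theorems did not give a polynomial-time sampler. Read as bounds on augmenting steps, however, they led to efficient optimization algorithms for $n$-fold IP~\cite{DHOW,HOR}.

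Chen, Kouteck\'y, Xu and Shi~\cite{CKXS} showed that no such bound holds for 4-block $n$-fold IP: every nonzero step may have norm $\Omega(n^{s_D})$. They asked whether optimization is nevertheless fixed-parameter tractable. This was answered positively in 2026 by Jansen, Ohnesorge and Wambsganz~\cite{JOW} and by Kouteck\'y, Lassota and Ligthart~\cite{KLL}. We solve the counting and sampling problems for the same class.

\subsection{Our Contribution}

The parameters are $t_B,s_A,s_D$ and $\Delta$. The notation $\OFPT(\cdot)$ hides a factor that is a computable function of the parameters, and $L$ is the binary length of the instance. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that takes a 4-block $n$-fold instance of \eqref{IP} and a number $\varepsilon\in(0,1)$, runs in time $\OFPT((L/\varepsilon)^{O(1)})$, and does the following.
\begin{enumerate}
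\item[(a)] With probability at least $3/4$, it returns $\log Z$ up to an additive error $\varepsilon$, or correctly reports that the instance is infeasible.
\item[(b)] If the instance is feasible, it returns a random point whose law is within total variation distance $\varepsilon$ of the Gibbs distribution.
\end{enumerate}
The exponent in the running time is an absolute constant.
\end{theorem}

Approximation is necessary, because counting $2\times n$ tables with given margins is \#P-hard~\cite{DKM}. The class of matrices is the one in the 4-block optimization theorem of~\cite{KLL}. For integer-valued $f$, sampling with the objective $\beta f$ for a suitable $\beta=O(L)$ returns an optimal solution with constant probability. Thus Theorem~\ref{thm:main} contains a randomized form of their result, though with a larger running time.

A \emph{margin} of a table is the array obtained by summing over some of its indices. Regard the slices of an $m_1\times\dots\times m_k\times n$ table along the last index as blocks of variables. A margin that sums over the last index gives linking rows, and any other margin gives rows within the blocks. The resulting matrix is $n$-fold with $\Delta=1$. The choices $f=0$ and $f(\vx)=\sum_j\log(x_j!)$ yield the next statement.

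\begin{corollary}\label{cor:tables}
Consider the nonnegative integer $m_1\times\dots\times m_k\times n$ tables with a nonempty collection of prescribed margins and with optional cell bounds, all given in binary. One can approximately count these tables, and approximately sample them from the uniform or the hypergeometric distribution, in randomized time $g(m_1,\dots,m_k)\cdot(L/\varepsilon)^{O(1)}$ for a computable function $g$.
\end{corollary}

Two long sides cannot be allowed, since it is NP-complete to decide whether a $3\times m\times n$ table with given line sums exists~\cite{DO}.

The main obstacle to Theorem~\ref{thm:main} is the accumulation of errors. Once the first $t_B$ variables are fixed, each of the $n$ blocks contributes a factor to $Z$. Replacing these factors by volumes, or by other approximations that are accurate up to a constant, may lose a factor exponential in $n$. We overcome this with an exact inequality for the counts themselves. Write $Z(\vb)$ for the partition function as a function of the right-hand side. Write $\vz'\sqsubseteq\vz$ if each $z'_j$ lies between $0$ and $z_j$.

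\begin{theorem}\label{thm:transfer}
For every integer matrix $A$ and every integer vector $\vv$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every integer vector $\vz$ with $A\vz=2\vv$ there is an integer vector $\vz'\sqsubseteq\vz$ with $A\vz'=\vv$.
\item[(ii)] $Z(\vb-\vv)\,Z(\vb+\vv)\le Z(\vb)^2$ for all integer $\vb$, all bounds and all separable convex $f$.
\end{enumerate}
\end{theorem}

So the existence of sign-compatible half-steps already implies an inequality between numbers of solutions. Ligthart~\cite{Lig} proved that $n$-fold matrices satisfy (i) for all $\vv$ divisible by a suitable number, and deduced that their optimal values are periodically convex. We obtain the corresponding statement for partition functions.

\begin{theorem}\label{thm:periodic}
There is a positive integer $M$, computable from $s_A,s_D$ and $\Delta$, such that every $n$-fold instance satisfies $Z(\vb-M\vd)\,Z(\vb+M\vd)\le Z(\vb)^2$ for all integer vectors $\vb$ and $\vd$.
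\end{theorem}

If $A$ is totally unimodular, then (i) holds for every $\vv$. Indeed, the polytope of real vectors $\vz'\sqsubseteq\vz$ with $A\vz'=\vv$ is integral and contains $\vz/2$.

\begin{corollary}\label{cor:TU}
For a totally unimodular matrix, $Z(\vb-\vd)\,Z(\vb+\vd)\le Z(\vb)^2$ for all integer $\vb$ and $\vd$. In particular, the number of two-way contingency tables is log-concave along every line of margins.
\end{corollary}

\subsection{Related Work}

Hemmecke, K\"oppe and Weismantel~\cite{HKW} solved 4-block $n$-fold IP in polynomial time for fixed blocks. The exponent was lowered in~\cite{CKXS,OPW,LL} and became absolute in~\cite{JOW,KLL}. We use three ingredients from this line of work. The first is to fix the residues of the global variables, an idea of Cslovjecsek et al.~\cite{CKLPP}. The second is Ligthart's decomposition property~\cite{Lig}, of which we include a short proof. The third is the extension lemma of~\cite{KLL}, quoted as Lemma~\ref{lem:KLL}. All these papers concern feasibility and optimization.

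Exact counting takes polynomial time in fixed dimension~\cite{Bar94}, and for three-way tables with two fixed sides and \emph{unary} margins~\cite{DO}. See~\cite{DDHSW} for recent work on exact counting with few rows. The approximation results closest to ours concern two-way tables with a constant number of rows~\cite{CD,Dyer,GKMSVV}, also with cell bounds~\cite{CDR}. These are $n$-fold programs with a particular totally unimodular matrix, and the exponents in these papers grow with the number of rows. Simple random walks with a fixed set of moves mix slowly when the right-hand side is large~\cite{Win}. We know of no earlier approximation scheme for general $n$-fold programs, or for $3\times3\times n$ tables with line sums in binary.

Barvinok~\cite{Bar07} proved an approximate Brunn--Minkowski inequality for numbers of tables and flows, and raised the possibility of an exact one. Corollary~\ref{cor:TU} gives the exact inequality for the midpoint of two margins. Log-concavity in the special directions $\mathbf e_i-\mathbf e_j$ is known for Kostant's partition function through Lorentzian polynomials~\cite{HMMS}. Our proof of Theorem~\ref{thm:transfer} squares a count and applies induction. Csikv\'ari and Imolay~\cite{CI} used an argument of this kind to compare Eulerian orientations with half graphs.

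On the algorithmic side, we use exponential tilting, as in the maximum entropy method of Barvinok and Hartigan~\cite{BH}. Theorem~\ref{thm:periodic} takes the place of their local central limit theorem. We then refine a crude estimate by the method of Sinclair and Jerrum~\cite{SJ}.

\smallskip
\noindent\textbf{Organization.} Sections~\ref{sec:general} and~\ref{sec:nfold} contain the structural results, and Section~\ref{sec:alg} contains the algorithms. The two lemmas marked $(*)$ adapt known methods and are proved in the appendices.

\section{Preliminaries}

\noindent\textbf{Notation.}
Vectors are set in boldface, $\|\cdot\|$ is the Euclidean norm, and logarithms are natural. A \emph{box} is a product of finite integer intervals. For positive quantities, $\alpha\lesssim\beta$ means $\alpha\le\OFPT(1)\cdot\beta$, and $\alpha\asymp\beta$ means $\alpha\lesssim\beta\lesssim\alpha$.

Each $f_j$ is a real convex function on the integers of $[l_j,u_j]$. It is given by an oracle that evaluates it to any requested number of bits in polynomial time. The input includes an integer $F\ge1$ with $\sum_j\max|f_j|\le F$, and $L$ is the binary length of $(H,\vb,\vl,\vu,F)$. In particular, either $Z=0$ or $Z\ge e^{-F}$. Weights are stored through their logarithms. We never subtract weights, so polynomially many bits of precision suffice.

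\smallskip
\noindent\textbf{Graver basis.}
A sum $\vz=\sum_i\vz_i$ of integer vectors is \emph{sign-compatible} if $\vz_i\sqsubseteq\vz$ for all $i$. Every partial sum is then also $\sqsubseteq\vz$. The Graver basis of $A$ consists of the $\sqsubseteq$-minimal nonzero integer vectors in the kernel of $A$. Every integer kernel vector is a sign-compatible sum of Graver elements, as one sees by repeated subtraction.

\smallskip
\noindent\textbf{Tree-fold matrices.}
Our proofs proceed by induction on the number of levels of linking rows, so we work with tree-fold matrices~\cite{CM}. Let $r,\Delta\ge1$. The class $\T_0(r,\Delta)$ contains only the matrix with one column and no rows. For $h\ge1$, the class $\T_h(r,\Delta)$ consists of the integer matrices that, up to the order of rows and columns, have the form
\begin{equation}\label{eq:tree}
A=\begin{pmatrix}D_1&\cdots&D_n\\A_1&&\\&\ddots&\\&&A_n\end{pmatrix},\qquad A_i\in\T_{h-1}(r,\Delta),
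\end{equation}
where $D=(D_1\ \cdots\ D_n)$ has at most $r$ rows and entries of absolute value at most $\Delta$. We call these the \emph{top rows}. An $n$-fold matrix belongs to $\T_2(r,\Delta)$ for $r=\max\{s_A,s_D,1\}$.

The classes increase with $h$, $r$ and $\Delta$. Each is closed under appending a column with a single nonzero entry of absolute value at most $\Delta$, because such a column forms a new block directly below its row. In particular, slack variables may be added. For these classes, $h$, $r$ and $\Delta$ are parameters. Exponents written as $O(1)$ may depend on $h$ but on nothing else.

\smallskip
\noindent\textbf{Estimators and schemes.}
An \emph{estimator} for a class of instances is a randomized algorithm that runs in time $\OFPT(L^{O(1)})$ and, with probability at least $3/4$, returns $\log Z$ up to an additive error $\OFPT(1)$. For an infeasible instance the correct answer is $-\infty$. A \emph{scheme} is an algorithm with the guarantees of Theorem~\ref{thm:main}.

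Taking medians lowers the failure probability of an estimate to $\delta$ at a cost of $O(\log(1/\delta))$ repetitions. By a union bound, we may analyze each algorithm under the assumption that all estimates it requests are correct.

\begin{lemma}[$(*)$, after Sinclair and Jerrum~\cite{SJ}]\label{lem:SJ}
If a class of instances is closed under tightening the bounds and has an estimator, then it has a scheme.
\end{lemma}

\noindent\textbf{Convex functions on lattices.}
A function $\varphi:\ZZ^d\to\RR$ is \emph{midpoint convex} if $2\varphi(\vz)\le\varphi(\vz-\vz')+\varphi(\vz+\vz')$ for all $\vz,\vz'\in\ZZ^d$.

\begin{lemma}[Kouteck\'y, Lassota and Ligthart~\cite{KLL}]\label{lem:KLL}
If $\varphi:\ZZ^d\to\RR$ is midpoint convex, then $\vz\mapsto\varphi(2d\,\vz)$ is the restriction to $\ZZ^d$ of a convex function $\RR^d\to\RR$.
\end{lemma}

We will only be able to evaluate our convex functions crudely. The next lemma shows that this is enough. Its parameters are $d$ and $\kappa$.

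\begin{lemma}[$(*)$]\label{lem:fixed}
Let $\varphi:\RR^d\to\RR$ be convex, and suppose that an oracle evaluates $\varphi$ on $\ZZ^d$ up to an additive error $\kappa\ge1$. Let $R,G\ge2$ be given integers such that $|\varphi|\le G$ on $Y=\{\vz\in\ZZ^d:\|\vz\|\le R\}$. In time $\OFPT((\log RG)^{O(1)})$ one can compute a point $\vz^*\in\ZZ^d$ and the logarithm of a number $\Sigma$ such that
\[
\varphi(\vz^*)\le\min_Y\varphi+\OFPT(1),\qquad
\sum_{\vz\in Y}e^{-\varphi(\vz)}\ \lesssim\ \Sigma\ \lesssim\ \sum_{\vz\in\ZZ^d}e^{-\varphi(\vz)}.
\]
\end{lemma}

\section{General IP}\label{sec:general}

In this section the matrix need not have any block structure.

\begin{restated}{Theorem~\ref{thm:transfer}}
For every integer matrix $A$ and every integer vector $\vv$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every integer vector $\vz$ with $A\vz=2\vv$ there is an integer vector $\vz'\sqsubseteq\vz$ with $A\vz'=\vv$.
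\item[(ii)] $Z(\vb-\vv)\,Z(\vb+\vv)\le Z(\vb)^2$ for all integer $\vb$, all bounds and all separable convex $f$.
\end{enumerate}
\end{restated}

\begin{proof}
Assume (ii), and let $A\vz=2\vv$. Take $f=0$ and the box of all $\vz'\sqsubseteq\vz$. Then $Z(\vo)$ and $Z(2\vv)$ are positive. Hence $Z(\vv)$ is positive, which is (i).

Now assume (i) and fix $\vb$. Let $S=\{\vs\in\ZZ^N:A\vs=2\vb\}$. Call a box $K$ \emph{centered} if $K=\vs-K$ for some $\vs\in S$. Let $n_K(\vc)$ be the number of $\vx\in K$ with $A\vx=\vc$.

\begin{claim}\label{cl:box}
Every centered box $K$ satisfies $n_K(\vb+\vv)\le n_K(\vb)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:box}]
We use induction on $|K|$. The empty box is trivial, so let $K=\vs_0-K$ be nonempty, with $\vs_0\in S$. Put $\alpha=n_K(\vb)$ and $\beta=n_K(\vb+\vv)$. The reflection $\vx\mapsto\vs_0-\vx$ shows that $n_K(\vb-\vv)=\beta$ as well.

There are $\alpha^2$ pairs $(\vx,\vx')\in K^2$ with $A\vx=A\vx'=\vb$. There are $\beta^2$ pairs with $A\vx=\vb+\vv$ and $A\vx'=\vb-\vv$. In both cases the sum $\vs=\vx+\vx'$ lies in $S$, and $\vx$ lies in the box $K_{\vs}=K\cap(\vs-K)$. Sorting the pairs by their sum gives
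\[
\alpha^2-\beta^2=\sum_{\vs\in S}\bigl(n_{K_{\vs}}(\vb)-n_{K_{\vs}}(\vb+\vv)\bigr).
\]
Each $K_{\vs}$ is centered. We have $K_{\vs_0}=K$, so the term for $\vs_0$ equals $\alpha-\beta$. For $\vs\ne\vs_0$, the set $\vs-K=(\vs-\vs_0)+K$ is a nontrivial translate of $K$. Then $K_{\vs}$ is a proper subset of $K$, and its term is nonnegative by induction. Therefore
\[
\alpha^2-\beta^2\ge\alpha-\beta.
\]

Suppose that $\beta>\alpha$. Dividing by $\alpha-\beta$ gives $\alpha+\beta\le1$, so $\alpha=0$ and $\beta=1$. Take $\vx\in K$ with $A\vx=\vb+\vv$, and let $\vx'=\vs_0-\vx\in K$. Since $A(\vx-\vx')=2\vv$, condition (i) provides $\vz'\sqsubseteq\vx-\vx'$ with $A\vz'=\vv$. The point $\vx'+\vz'$ lies coordinatewise between $\vx'$ and $\vx$, so it belongs to $K$. Its image is $\vb$, contradicting $\alpha=0$.
\end{proof}

Let $w_j(t)=e^{-f_j(t)}$ for $l_j\le t\le u_j$ and $w_j(t)=0$ otherwise. Put $w(\vx)=\prod_jw_j(x_j)$. Sorting pairs by their sum once more, we get
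\begin{equation}\label{eq:pairs}
Z(\vb)^2-Z(\vb+\vv)Z(\vb-\vv)=\sum_{\vs\in S}\Bigl(\sum_{A\vx=\vb}w(\vx)w(\vs-\vx)-\sum_{A\vx=\vb+\vv}w(\vx)w(\vs-\vx)\Bigr).
\end{equation}
Fix $\vs$. The function $t\mapsto f_j(t)+f_j(s_j-t)$ is convex, and both it and its domain are symmetric about $s_j/2$. So $w_j(t)w_j(s_j-t)$ is a nonincreasing function of $|t-s_j/2|$ with finite support. It is thus a nonnegative combination of indicator functions of intervals symmetric about $s_j/2$. Multiplying over $j$, we see that $\vx\mapsto w(\vx)w(\vs-\vx)$ is a nonnegative combination of indicator functions of centered boxes. By Claim~\ref{cl:box}, every term of the outer sum in~\eqref{eq:pairs} is nonnegative.
\end{proof}

\section{$n$-fold and tree-fold IP}\label{sec:nfold}

We first verify condition (i) for tree-fold matrices. We then use the resulting log-concavity to express $Z$, up to a constant factor, through sums in which the top equations are relaxed to congruences.

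\subsection{A sign-compatible splitting}

\begin{definition}
A positive integer $M$ is a \emph{period} of $A$ if the following holds for all $k\ge1$ and all integer vectors $\vd$. Every integer vector $\vz$ with $A\vz=kM\vd$ is a sign-compatible sum $\vz_1+\dots+\vz_k$ with $A\vz_i=M\vd$ for all $i$.
\end{definition}

The next lemma is due to Ligthart~\cite{Lig}. Our proof makes no attempt to keep $M$ small.

\begin{lemma}\label{lem:split}
The matrices in $\T_h(r,\Delta)$ have a common period $M=M(h,r,\Delta)$, which is computable.
\end{lemma}

\begin{proof}
We use the following fact. A sequence of integers in $[-\Gamma,\Gamma]$ with sum zero can be partitioned into groups of at most $2\Gamma+1$ terms, each with sum zero. To see this, order the terms so that all partial sums lie in $[-\Gamma,\Gamma]$. If there are more than $2\Gamma+1$ terms, then two of the first $2\Gamma+2$ partial sums agree. Remove the terms between them and repeat.

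Say that a matrix has \emph{type} $(g,M)$ if $M$ is a period of it and its Graver elements have $\ell_1$-norm at most $g$. A matrix without rows has type $(1,1)$. A block diagonal matrix whose blocks have type $(g,M)$ also has type $(g,M)$. By padding with zero rows, we may assume that each level of~\eqref{eq:tree} adds exactly $r$ rows. It therefore suffices to consider a matrix $A$ of type $(g,M)$ and one new row $\va$ with $\|\va\|_\infty\le\Delta$. Put
\[
\Gamma=g\Delta,\qquad m=2\Gamma+1,\qquad M'=m\cdot m!\cdot M.
\]
We show that the enlarged matrix has type $(mg,M')$.

A kernel vector of the enlarged matrix is a sign-compatible sum of Graver elements $\vg$ of $A$. The numbers $\va\cdot\vg$ lie in $[-\Gamma,\Gamma]$ and add up to zero. Grouping them as above splits the vector into kernel vectors of the enlarged matrix of $\ell_1$-norm at most $mg$. This bounds its Graver elements.

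Next let $A\vz=kM'\vd$ and $\va\cdot\vz=kM'd_0$. Write $\vz$ as a sign-compatible sum of $km\cdot m!$ \emph{pieces} $\vz_i$ with $A\vz_i=M\vd$. Among all such sums, choose one that minimizes $\sum_i(\va\cdot\vz_i)^2$.

Suppose that $\va\cdot\vz_i-\va\cdot\vz_j>\Gamma$. Since $A(\vz_i-\vz_j)=\vo$, some Graver element $\vg\sqsubseteq\vz_i-\vz_j$ of $A$ has $0<\va\cdot\vg\le\Gamma$. The vectors $\vz_i-\vg$ and $\vz_j+\vg$ lie coordinatewise between $\vz_i$ and $\vz_j$. Using them as pieces lowers the sum of squares, a contradiction.

The numbers $\va\cdot\vz_i$ have average $Md_0$. Hence the deviations $\va\cdot\vz_i-Md_0$ lie in $[-\Gamma,\Gamma]$ and add up to zero. Partition the pieces into groups of size at most $m$ with total deviation zero. Merge groups of equal size into \emph{bundles} of exactly $m!$ pieces for as long as possible. Fewer than $m\cdot m!$ pieces are left over, so there are at least $(k-1)m$ bundles. Form $k-1$ parts from $m$ bundles each, and let the remaining pieces form the last part. Every part has $m\cdot m!$ pieces and total deviation zero. Its sum therefore has image $(M'\vd,M'd_0)$.
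\end{proof}

We can now prove Theorem~\ref{thm:periodic}, for any number of levels.

\begin{restated}{Theorem~\ref{thm:periodic} (general form)}
Let $A\in\T_h(r,\Delta)$ and $M=M(h,r,\Delta)$. Every instance with matrix $A$ satisfies $Z(\vb-M\vd)\,Z(\vb+M\vd)\le Z(\vb)^2$ for all integer vectors $\vb$ and $\vd$.
\end{restated}

\begin{proof}
Lemma~\ref{lem:split} with $k=2$ gives condition (i) of Theorem~\ref{thm:transfer} for $\vv=M\vd$.
\end{proof}

We will also use this inequality for instances with unbounded slack variables. This is legitimate because a slack is determined by the other variables, so any three right-hand sides involve only a finite range of slack values. Applying Lemma~\ref{lem:KLL} to $\vz\mapsto-\log Z(\vb+MB\vz)$ gives the form that we need.

\begin{corollary}\label{cor:ext}
Let $A\in\T_h(r,\Delta)$ and $M=M(h,r,\Delta)$. Let $B$ be any integer matrix with $d\ge1$ columns such that $Z(\vb+B\vz)>0$ for all $\vz\in\ZZ^d$. Then $\vz\mapsto-\log Z(\vb+2dMB\vz)$ extends to a convex function on $\RR^d$.
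\end{corollary}

\subsection{Relaxing the top rows to congruences}\label{sec:local}

Fix a feasible instance whose matrix $A\in\T_h(r,\Delta)$ has the form~\eqref{eq:tree}, with exactly $r$ top rows. Let $\vb^0$ be the right-hand side of the top rows. Let $X$ be the set of points of the box that satisfy all other equations. Put $Q=2rM(h,r,\Delta)$. For $\vc\in\ZZ^r$ and $\vla\in\RR^r$ define
\[
\nu(\vc)=\sum_{\vx\in X:\ D\vx=\vb^0+Q\vc}e^{-f(\vx)},\qquad
\psi(\vla)=\log\sum_{\vc\in\ZZ^r}\nu(\vc)\,e^{\vla\cdot\vc}.
\]
Thus $Z=\nu(\vo)>0$. The function $\psi$ is convex. In it the blocks interact only through the congruence $D\vx\equiv\vb^0\pmod Q$, which will make $\psi$ easy to evaluate.

Let $R_0\ge1$ be an integer that bounds $\|\vc\|_\infty$ on the support of $\nu$. Let $F_0$ be $F$ plus the logarithm of the size of the box, rounded up. Then $|\log\nu|\le F_0$ on the support of $\nu$, and $\psi(\vo)\le F_0$. Both $R_0$ and $F_0$ can be computed from the input and have $O(L)$ bits. Set $R_1=2F_0\,r\cdot r!\,R_0^r$, and define the convex functions
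\begin{align*}
\Psi(\vla)&=\psi(\vla)+\|\vla\|_1/R_1,\\
\Phi_{\vla}(\vth)&=\psi(\vla+\vth)+\psi(\vla-\vth)-2\psi(\vla)+2\sum_{j=1}^r\log\frac{\sinh(\theta_j/2)}{\theta_j/2}.
\end{align*}
The last fraction is read as $1$ when $\theta_j=0$.

\begin{lemma}\label{lem:local}
If $\Psi(\vla)\le\inf\Psi+\OFPT(1)$, then
\[
Z\asymp e^{\psi(\vla)}\int_{\RR^r}e^{-\Phi_{\vla}(\vth)}\,d\vth.
\]
\end{lemma}

\begin{proof}
Consider the probability distribution $P(\vc)=\nu(\vc)e^{\vla\cdot\vc-\psi(\vla)}$ on $\ZZ^r$, and let $P_{\max}$ be its largest value. Since $Z=e^{\psi(\vla)}P(\vo)$, it suffices to prove that
\begin{equation}\label{eq:goal}
P(\vo)\asymp P_{\max}\qquad\text{and}\qquad\int e^{-\Phi_{\vla}}\asymp P_{\max}.
\end{equation}
We need two consequences of Corollary~\ref{cor:ext}.

\begin{claim}\label{cl:support}
There is a vector $\vla^\circ$ with $\|\vla^\circ\|_1\le R_1$ such that $\nu(\vc)e^{\vla^\circ\cdot\vc}\le\nu(\vo)$ for all $\vc$.
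\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:support}]
Add to each top row a slack variable $s$ with cost $\Omega|s|$, where $\Omega>0$. The matrix stays in $\T_h(r,\Delta)$, and every integer right-hand side of the top rows becomes feasible. Let $\nu_\Omega(\vc)$ be the partition function for the top right-hand side $\vb^0+Q\vc$. By Corollary~\ref{cor:ext} and the choice of $Q$, the function $-\log\nu_\Omega$ extends to a convex function. Moreover, $\nu_\Omega\to\nu$ pointwise as $\Omega\to\infty$. Hence, whenever $\vo=\sum_i\alpha_i\vc_i$ is a convex combination of points in the support of $\nu$,
\[
\sum_i\alpha_i\log\nu(\vc_i)\le\log\nu(\vo).
\]
By Farkas' lemma, the finite system
\[
\vla^\circ\cdot\vc\le\log\nu(\vo)-\log\nu(\vc)\qquad\text{for all $\vc$ with }\nu(\vc)>0
\]
is feasible. Its coefficients are integers bounded by $R_0$, and its right-hand sides are bounded by $2F_0$. Cramer's rule, applied to a minimal face, gives a solution of $\ell_1$-norm at most $R_1$.
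\end{proof}

Let $\vxi$ be the sum of a point drawn from $P$ and an independent uniform point of $[0,1)^r$. Its density at $\vy$ is $P(\lfloor\vy\rfloor)$.

\begin{claim}\label{cl:shape}
There are an invertible matrix $T$, a vector $\va$ and a number $\kappa=\OFPT(1)$ such that the density of $\veta=T^{-1}(\vxi-\va)$ at any point $\vy$ is at most $\kappa e^{-\|\vy\|/\kappa}$. Moreover, $|\det T|\asymp1/P_{\max}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:shape}]
Consider the probability density
\[
q(\vy)=2^{-r}\sum_{\vc}P(\vc)\,e^{-\|\vy-\vc\|_1}.
\]
We have $P(\lfloor\vy\rfloor)\le(2e)^rq(\vy)$. The function $\chi=-\log q$ is $1$-Lipschitz in the $\ell_1$-norm.

For integer $\vy$, the value $q(\vy)$ is a factor independent of $\vy$ times the partition function of the system
\[
\vx\in X,\qquad \vs\in\ZZ^r,\qquad D\vx+Q\vs=\vb^0+Q\vy,
\]
with the separable convex objective $f(\vx)-\vla\cdot D\vx/Q+\|\vs\|_1$. The matrix of this system is in $\T_h(r,\max\{\Delta,Q\})$. By Corollary~\ref{cor:ext}, there are an integer $Q'=\OFPT(1)$ and a convex function $\varphi$ on $\RR^r$ that agrees with $\chi$ on the grid $Q'\ZZ^r$.

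Every $\vy$ is a convex combination of the corners of its grid cell. This gives $\varphi(\vy)\le\chi(\vy)+rQ'$. If $\vz$ is one of these corners, then also
\[
\varphi(\vy)\ge2\varphi(\vz)-\varphi(2\vz-\vy)\ge2\chi(\vz)-\chi(2\vz-\vy)-rQ'\ge\chi(\vy)-3rQ'.
\]
Thus $q\asymp e^{-\varphi}$ on all of $\RR^r$.

In particular, $\varphi$ tends to infinity with $\|\vy\|$. So it attains its minimum at some point $\va$, and $K=\{\varphi\le\varphi(\va)+1\}$ is a convex body. By John's theorem we can choose $T$ so that $T^{-1}(K-\va)$ has volume $1$ and diameter less than a number $\gamma$ that depends only on $r$. Integrating over $K$ gives $|\det T|\,e^{-\varphi(\va)}\lesssim1$. By convexity, $\varphi(\va+T\vy)\ge\varphi(\va)+\|\vy\|/\gamma$ whenever $\|\vy\|\ge\gamma$. The density of $\veta$ therefore satisfies
\[
|\det T|\,P(\lfloor\va+T\vy\rfloor)\ \lesssim\ |\det T|\,e^{-\varphi(\va+T\vy)}\ \lesssim\ e^{-\|\vy\|/\gamma}.
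\]
A probability density with this bound has at least half of its mass in a ball of radius $\OFPT(1)$, so its maximum is $\asymp1$. This maximum equals $|\det T|\,P_{\max}$.
\end{proof}

We now prove the first part of~\eqref{eq:goal}. By Claim~\ref{cl:shape} and a change of variables,
\[
\sum_{\vc}\sqrt{P(\vc)}=\int\sqrt{P(\lfloor\vy\rfloor)}\,d\vy\ \lesssim\ |\det T|^{1/2}\ \asymp\ P_{\max}^{-1/2}.
\]
Let $\vla'=(\vla+\vla^\circ)/2$. We have $\Psi(\vla)\le\Psi(\vla')+\OFPT(1)$ and $\|\vla'\|_1\le\|\vla\|_1+R_1$. Hence $\psi(\vla)\le\psi(\vla')+\OFPT(1)$. Together with Claim~\ref{cl:support}, this gives
\[
e^{\psi(\vla)}\ \lesssim\ e^{\psi(\vla')}
=\sum_{\vc}\sqrt{\nu(\vc)e^{\vla\cdot\vc}}\,\sqrt{\nu(\vc)e^{\vla^\circ\cdot\vc}}
\ \le\ e^{\psi(\vla)}\sqrt{P(\vo)}\,\sum_{\vc}\sqrt{P(\vc)}.
\]
The two displays together show that $P_{\max}\lesssim P(\vo)$. The reverse inequality is trivial.

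For the second part, let $(\vxi',\veta')$ be an independent copy of $(\vxi,\veta)$. By the definition of $\Phi_{\vla}$,
\begin{equation}\label{eq:mgf}
e^{\Phi_{\vla}(\vth)}=\EE\,e^{\vth\cdot(\vxi-\vxi')}=\mu(T^{\top}\vth),\qquad\text{where }\mu(\vw)=\EE\,e^{\vw\cdot(\veta-\veta')}.
\end{equation}
Claim~\ref{cl:shape} gives $\mu(\vw)\lesssim1$ for $\|\vw\|\le1/(2\kappa)$. It also shows that the projection of $\veta$ on any unit vector has density at most some $\kappa'=\OFPT(1)$. The projection of $\veta-\veta'$ obeys the same bound and is symmetric. It therefore exceeds $1/(4\kappa')$ with probability at least $1/4$, and so $\mu(\vw)\ge\frac14e^{\|\vw\|/(4\kappa')}$ for all $\vw$. These two bounds give $\int1/\mu\asymp1$. Consequently $\int e^{-\Phi_{\vla}}\asymp1/|\det T|\asymp P_{\max}$.
\end{proof}

\section{Algorithms}\label{sec:alg}

We alternate between two reductions. The first handles $p$ additional columns with arbitrary entries, where $p$ is a further parameter.

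\begin{lemma}\label{lem:columns}
Suppose that the feasible instances with matrices in $\T_h(r,\Delta)$ have an estimator. Then there is a scheme for all instances with a matrix $(B\ A)$, where $A\in\T_h(r,\Delta)$ and $B$ is an integer matrix with $p$ columns. Moreover, the instances with only $p$ variables have a scheme unconditionally.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:SJ} it suffices to construct an estimator. We may assume that $p\ge1$, by adding a variable fixed to zero. Let $\vy$ and $\vx$ be the variables of $B$ and $A$. Denote their boxes by $K_0$ and $K_1$, and write the objective as $f^0(\vy)+f^1(\vx)$.

Let $\Omega\ge2F$ be an integer, to be chosen below. Extend each summand of $f^0$ to $\RR$ by linear interpolation, with slope $-\Omega$ to the left of its interval and slope $\Omega$ to the right. The extension is convex. For $\vy\in\ZZ^p$ put
\[
W(\vy)=e^{-f^0(\vy)}\sum_{\vx\in K_1}e^{-f^1(\vx)-\Omega\|\vb-B\vy-A\vx\|_1}.
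\]
A feasible pair $(\vy,\vx)$ contributes its original weight, and every other pair pays a penalty of at least $\Omega$. Since $\sum_{t\in\ZZ}e^{-|t|}<3$, we obtain
\begin{equation}\label{eq:soft}
Z\ \le\ \sum_{\vy\in K_0}W(\vy)\ \le\ \sum_{\vy\in\ZZ^p}W(\vy)\ \le\ Z+3^p|K_0||K_1|\,e^{F+1-\Omega}.
\end{equation}

The sum in the definition of $W(\vy)$ is the partition function of a feasible instance with matrix $(A\ I)\in\T_h(r,\Delta)$ and right-hand side $\vb-B\vy$. For a given $\vy$, its slack variables have explicit bounds of polynomial length. The assumed estimator therefore evaluates $\log W(\vy)$ up to an additive error $\OFPT(1)$.

Let $M=M(h,r,\Delta)$, and fix a residue $\vrho\in\{0,\dots,2pM-1\}^p$. By Corollary~\ref{cor:ext}, the function $\vz\mapsto-\log W(\vrho+2pM\vz)$ extends to a convex function on $\RR^p$. Apply Lemma~\ref{lem:fixed} to it, with $R$ so large that all points of $K_0$ in this residue class are covered. Suitable values of $R$ and $G$ have bit length polynomial in $L$ and $\log\Omega$, up to a factor $\OFPT(1)$.

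Add the results over all residues, and let $\zeta$ be the logarithm of the total. By~\eqref{eq:soft}, there is a computable $\kappa=\OFPT(1)$, independent of $\Omega$, such that
\[
\log Z-\kappa\ \le\ \zeta\ \le\ \log\bigl(Z+3^p|K_0||K_1|\,e^{F+1-\Omega}\bigr)+\kappa.
\]
Choose $\Omega$ so that $3^p|K_0||K_1|\,e^{F+1-\Omega}\le e^{-F-2\kappa-1}$. If $Z=0$, then $\zeta\le-F-\kappa-1$. Otherwise $Z\ge e^{-F}$, so $\zeta\ge-F-\kappa$ and $|\zeta-\log Z|\le\kappa+1$. We can thus recognize infeasible instances and estimate $\log Z$ for the others.

Finally, suppose that there are no variables $\vx$. Then $-\log W(\vy)=f^0(\vy)+\Omega\|\vb-B\vy\|_1$ is convex and can be evaluated directly. The same argument applies without any assumption.
\end{proof}

The second reduction handles one level of linking rows.

\begin{lemma}\label{lem:rows}
Let $h\ge1$. If $h\ge2$, suppose that there is a scheme for the instances with matrices in $\T_{h-1}(r',\Delta')$, with $r'$ and $\Delta'$ as parameters. Then the feasible instances with matrices in $\T_h(r,\Delta)$ have an estimator.
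\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:local} and compute the expression in Lemma~\ref{lem:local} in three steps.

\smallskip
\noindent\textbf{Step 1: evaluating $\psi$.} Let $\vla$ be rational. Let $\vx^i$, $\vb^i$ and $f^i$ be the variables, the right-hand side and the objective of the $i$-th block. For $\vrho\in\{0,\dots,Q-1\}^r$, let $Z_i(\vrho)$ be the partition function of
\begin{equation}\label{eq:brick}
\begin{pmatrix}D_i&-QI\\A_i&0\end{pmatrix}\begin{pmatrix}\vx^i\\\vs\end{pmatrix}=\begin{pmatrix}\vrho\\\vb^i\end{pmatrix}
\end{equation}
with the objective $f^i(\vx^i)-\vla\cdot D_i\vx^i/Q$. Here $\vx^i$ keeps its bounds, and the bounds on $\vs$ are wide enough to be redundant. Then
\[
e^{\psi(\vla)}=e^{-\vla\cdot\vb^0/Q}\sum_{\vrho_1+\dots+\vrho_n\equiv\vb^0\ (\mathrm{mod}\ Q)}\ \prod_{i=1}^nZ_i(\vrho_i).
\]

If $h=1$, then~\eqref{eq:brick} has $r+1$ variables, and Lemma~\ref{lem:columns} provides a scheme for it. If $h\ge2$, we merge the rows of $D_i$ with the top rows of $A_i$. The matrix of~\eqref{eq:brick} then lies in $\T_{h-1}(2r,\max\{\Delta,Q\})$, and a scheme exists by assumption.

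Estimate all $nQ^r$ numbers $\log Z_i(\vrho)$ up to an error $1/(2n)$. Evaluate the displayed sum by dynamic programming over $i$, with the partial sum of the residues modulo $Q$ as the state. All terms are nonnegative, so this gives $\psi(\vla)$ up to an error $1$. We can therefore evaluate $\Psi$ and $\Phi_{\vla}$ up to a constant error.

\smallskip
\noindent\textbf{Step 2: finding $\vla$.} We have $\Psi(\vla)\ge\log\nu(\vo)+\|\vla\|_1/R_1$ and $\Psi(\vo)\le F_0$. So $\Psi$ has a minimizer of norm at most $2F_0R_1$. Let $\delta=1/(2R_0+1)$. The function $\Psi$ is $(R_0+1)$-Lipschitz in the $\ell_1$-norm, so it varies by at most $r$ on each cell of the grid $\delta\ZZ^r$. Apply Lemma~\ref{lem:fixed} to $\vz\mapsto\Psi(\delta\vz)$ with $R=2F_0R_1/\delta+r$. This yields a vector $\vla$ with $\Psi(\vla)\le\min\Psi+\OFPT(1)$.

\smallskip
\noindent\textbf{Step 3: the integral.} By~\eqref{eq:mgf}, the function $\Phi_{\vla}$ is $(2R_0+1)$-Lipschitz in the $\ell_1$-norm. Hence
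\[
\int e^{-\Phi_{\vla}}\ \asymp\ \delta^r\sum_{\vz\in\ZZ^r}e^{-\Phi_{\vla}(\delta\vz)}.
\]
The term for $\vz=\vo$ equals $1$. Since $\psi$ is convex and $2\log\frac{\sinh(t/2)}{t/2}\ge|t|/2-3$, we have $\Phi_{\vla}(\vth)\ge\|\vth\|_1/2-3r$. So for some $R=\OFPT(\delta^{-2})$, the terms with $\|\vz\|>R$ add up to at most $1$. With this $R$, the two sums in Lemma~\ref{lem:fixed} differ by a factor of at most $2$. That lemma thus gives the integral up to a factor $\OFPT(1)$.

\smallskip
By Lemma~\ref{lem:local}, the three steps determine $\log Z$ up to an additive error $\OFPT(1)$. In both applications of Lemma~\ref{lem:fixed}, the Lipschitz bounds supply a value of $G$, and $\log RG=\OFPT(L^{O(1)})$. Hence $\psi$ is evaluated $\OFPT(L^{O(1)})$ times. Each evaluation makes $nQ^r$ calls to a scheme, with accuracy $1/(2n)$, on instances of length $\OFPT(L^{O(1)})$. The total time is $\OFPT(L^{O(1)})$.
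\end{proof}

\begin{restated}{Theorem~\ref{thm:main} (general form)}
Fix $h\ge1$. There is a scheme, with parameters $p$, $r$ and $\Delta$, for the instances with a matrix $(B\ A)$, where $A\in\T_h(r,\Delta)$ and $B$ is an arbitrary integer matrix with $p$ columns. The exponent of its running time depends only on $h$.
\end{restated}

\begin{proof}
We use induction on $h$. Lemma~\ref{lem:rows} gives an estimator for the feasible instances with matrices in $\T_h(r,\Delta)$. For $h\ge2$, its assumption is the induction hypothesis with $p=0$. Lemma~\ref{lem:columns} then gives the scheme. In both lemmas, the parameters affect the number and the lengths of the subroutine calls only through factors $\OFPT(1)$. So the exponent depends only on $h$.
\end{proof}

A 4-block $n$-fold matrix is the case $h=2$ and $p=t_B$. This proves Theorem~\ref{thm:main} as stated in the introduction.

\section{Conclusion}

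We have shown that solutions of 4-block $n$-fold IP can be approximately counted and sampled in fixed-parameter time, with any separable convex objective as the weight. The structural reason is that sign-compatible splittings of steps, which were developed for optimization, also force an exact log-concavity inequality for partition functions.

We have not optimized the dependence on the parameters, which is much larger than that of the optimization algorithm in~\cite{KLL}. Two further questions remain. The first is whether the scheme can be made deterministic. The second is whether the exponent for tree-fold matrices can be made independent of the number of levels. This would make approximate counting fixed-parameter tractable in the dual treedepth and $\Delta$.

\appendix

\section{Proof of Lemma~\ref{lem:SJ}}

We adapt the argument of~\cite{SJ} to weights. Let $\kappa\ge1$ bound the error of the estimator. One call tests feasibility, so assume that $Z>0$ and that the box has more than one point.

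Bisect the intervals of the variables in a fixed order. This gives a binary tree of boxes of depth at most $m=O(L)$, whose leaves are single points. Let $Z_v$ be the partition function at the node $v$, and discard the nodes with $Z_v=0$. Give the edge from $v$ to its parent a weight $w_v$ with $e^{-\kappa}Z_v\le w_v\le e^{\kappa}Z_v$. For an inner node, we obtain $w_v$ from the estimator when it is first needed, and store it. For a leaf $\vx$, we use $e^{-f(\vx)}$, computed up to a factor $e^{\pm\varepsilon/8}$.

Consider the lazy random walk on this weighted tree. Its stationary distribution is proportional to the weighted degree. The nodes at a given depth below $v$ are disjoint boxes. Hence the degrees in the subtree of a nonroot node $v$ add up to at most $2me^{\kappa}Z_v\le2me^{2\kappa}w_v$.

In any cut, consider the side that does not contain the root. It is covered by the subtrees of those of its nodes whose parents lie on the other side. The conductance of the lazy walk is therefore at least $1/(4me^{2\kappa})$.

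All degrees together add up to at most $2me^{\kappa}Z$. So the root and the set of leaves each have stationary probability at least $1/(2me^{2\kappa})$. By the conductance bound of~\cite{SJ}, the walk started at the root is within distance $\varepsilon'$ of stationarity after $(me^{\kappa})^{O(1)}\log(2/\varepsilon')$ steps. Take $\varepsilon'$ to be a small constant times $\varepsilon/(me^{2\kappa})$. Repeat the walk until it ends in a leaf, at most $O(me^{2\kappa}\log(2/\varepsilon))$ times. The resulting leaf has the Gibbs distribution up to distance $\varepsilon/2$.

To account for wrong estimates, couple this run with one in which every wrong estimate is replaced by a correct one. After amplification, the two runs differ with probability at most $\varepsilon/2$. This proves the sampling guarantee.

Counting now follows as in~\cite{JVV}. Descend from the root. At each node, draw $(m/\varepsilon)^{O(1)}$ sufficiently accurate samples, move to the more frequent child, and estimate its conditional probability within a factor $e^{\pm\varepsilon/(2m)}$. If the descent ends at $\vx$, then $Z$ equals $e^{-f(\vx)}$ divided by the product of these conditional probabilities. Since $e^{\kappa}=\OFPT(1)$, the running time is as required.\qed

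\section{Proof of Lemma~\ref{lem:fixed}}

We combine Lenstra's algorithm~\cite{Len} with cuts derived from function values alone. Such cuts go back to Nemirovski and Yudin~\cite{NY}. They were used with noisy values in~\cite{AFHKR} and on lattices in~\cite{VGZC}.

Write $\tilde\varphi$ for the answers of the oracle, and let $K_\tau=\{\vz\in\ZZ^d:\varphi(\vz)\le\tau\}$.

\begin{claim}\label{cl:level}
There is a number $\kappa'=\OFPT(1)$ with the following property. Given an integer $\tau$, one can compute in time $\OFPT((\log R+\log(|\tau|+2))^{O(1)})$ a number $V_\tau\in\{0\}\cup[1,\infty)$ such that
\[
|K_\tau\cap Y|\le\kappa'V_\tau\qquad\text{and}\qquad V_\tau\le\kappa'|K_{\tau+\kappa'}|.
\]
If $V_\tau>0$, one also finds a point of $K_{\tau+\kappa'}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:level}]
We use induction on $d$. For $d=0$ there is one point. We return $1$ if its oracle value is at most $\tau+\kappa$, and $0$ otherwise.

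For $d\ge1$, put $\rho=1/(8d)$ and $\sigma=\rho^3/8$. We maintain an ellipsoid $E\supseteq K_\tau\cap Y$, starting with the ball of radius $R$. In each round we work in affine coordinates in which $E$ is the unit ball around the origin. Volumes remain normalized so that a fundamental cell of the lattice has volume $1$. Compute an LLL-reduced lattice basis $\vb_1,\dots,\vb_d$. Its orthogonality defect is at most $2^{d^2}$.

\smallskip
\noindent\textbf{Case 1: $\sum_i\|\vb_i\|>\sigma$.} The longest basis vector has distance at least $2^{-d^2}\sigma/d$ from the span of the others. So the lattice points of $E$ lie on $\OFPT(1)$ parallel lattice hyperplanes. We recurse on each of them, with a ball in its own lattice coordinates that contains its part of $Y$. We return the sum of the results. The hyperplanes are disjoint, so both inequalities are preserved.

\smallskip
\noindent\textbf{Case 2: $\sum_i\|\vb_i\|\le\sigma$.} A fundamental cell has diameter at most $\sigma$. In particular, $\operatorname{vol}E\ge1$. Take a $\sigma$-net of the sphere of radius $\rho+4\sigma$, and round its points to the lattice. This gives a set $S$ of $\OFPT(1)$ lattice points with norms in $[\rho,\rho+\rho^3]$. For every unit vector, some point of $S$ has inner product at least $\rho$ with it. So the convex hull of $S$ contains the ball $\rho E$.

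Let $\vz\in S$ have the largest oracle value. By convexity,
\begin{equation}\label{eq:ball}
\varphi(\vs)\le\tilde\varphi(\vz)+\kappa\le\varphi(\vz)+2\kappa\qquad\text{for all }\vs\in\rho E.
\end{equation}
Put $\kappa_1=\kappa+2\kappa/\rho^2$.

\smallskip
\noindent\textbf{Case 2.1: $\tilde\varphi(\vz)\le\tau+\kappa_1$.} We return $V_\tau=\operatorname{vol}E$, rounded up, and the point $\vz$. The ellipsoid $E$ contains at most $(1+\sigma)^d\operatorname{vol}E$ lattice points. The ball $\rho E$ contains at least $(\rho-\sigma)^d\operatorname{vol}E$ lattice points. By~\eqref{eq:ball}, the latter belong to $K_{\tau+\kappa_1+\kappa}$, and so does $\vz$. This gives both inequalities.

\smallskip
\noindent\textbf{Case 2.2: $\tilde\varphi(\vz)>\tau+\kappa_1$.} Let $\vu=\vz/\|\vz\|$, and consider any $\vw\in E$ with $\vu\cdot\vw\ge4\rho$. Put $\vs=(1+\rho^2)\vz-\rho^2\vw$. The component of $\vs$ along $\vu$ lies in $[0,\rho-\rho^3]$, and its orthogonal component has norm at most $\rho^2$. Hence
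\[
\|\vs\|^2\le(\rho-\rho^3)^2+\rho^4\le\rho^2.
\]
Convexity gives $(1+\rho^2)\varphi(\vz)\le\varphi(\vs)+\rho^2\varphi(\vw)$. With~\eqref{eq:ball} we conclude that
\[
\varphi(\vw)\ge\varphi(\vz)-2\kappa/\rho^2>\tau.
\]
So $K_\tau\cap Y$ lies in the part of $E$ where $\vu\cdot\vw\le1/(2d)$. One step of the shallow-cut ellipsoid method~\cite[Section~3.3]{GLS} encloses this part in a new ellipsoid, whose volume is smaller by a factor depending only on $d$. For $d=1$ we simply shorten the interval. Then we begin the next round.

\smallskip
Case 2 requires $\operatorname{vol}E\ge1$, so there are $\OFPT(\log R)$ rounds. With the rounding of~\cite{GLS}, the ellipsoids have descriptions of $\OFPT(\log R)$ bits. The same holds for the reduced bases, the query points and the radii passed to the recursion. Bit lengths thus grow by a factor $\OFPT(1)$ at each of the $d$ levels of the recursion, and the running time follows.
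\end{proof}

We have $V_G>0$ and $K_{-G-1}\cap Y=\emptyset$. Run a binary search on the integers between $-G-1$ and $G$. Keep a lower end $\tau$ with $K_\tau\cap Y=\emptyset$ and an upper end $\tau$ with $V_\tau>0$. By Claim~\ref{cl:level}, every midpoint can replace one of the two ends. We obtain an integer $\tau_0$ such that $V_{\tau_0}\ge1$ and $\varphi>\tau_0-1$ on $Y$. The point found for $\tau_0$ serves as $\vz^*$.

Let $J=\lceil d\log(2R+1)\rceil$, so that $|Y|\le e^J$, and put
\[
\Sigma=\sum_{\tau=\tau_0}^{\tau_0+J}e^{-\tau}V_\tau.
\]
For each $\tau$ in this range, the points of $Y$ with $\tau-1<\varphi\le\tau$ have total weight at most $e^{1-\tau}\kappa'V_\tau$. The points of $Y$ with $\varphi>\tau_0+J$ have total weight at most $e^{-\tau_0}\le\Sigma$. This proves the lower bound on $\Sigma$. For the upper bound,
\[
\Sigma\ \le\ \kappa'\sum_{\vz\in\ZZ^d}\ \sum_{\tau\ge\varphi(\vz)-\kappa'}e^{-\tau}\ \le\ 2\kappa'e^{\kappa'}\sum_{\vz\in\ZZ^d}e^{-\varphi(\vz)}.
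\]
This completes the proof.\qed

\begin{thebibliography}{99}
\small

\bibitem{AFHKR} A.~Agarwal, D.~Foster, D.~Hsu, S.~Kakade and A.~Rakhlin. Stochastic convex optimization with bandit feedback. \emph{SIAM J. Optim.} 23, 2013.

\bibitem{AT} S.~Aoki and A.~Takemura. Minimal basis for a connected Markov chain over $3\times3\times K$ contingency tables with fixed two-dimensional marginals. \emph{Aust. N. Z. J. Stat.} 45, 2003.

\bibitem{Bar94} A.~Barvinok. A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed. \emph{Math. Oper. Res.} 19, 1994.

\bibitem{Bar07} A.~Barvinok. Brunn--Minkowski inequalities for contingency tables and integer flows. \emph{Adv. Math.} 211, 2007.

\bibitem{BH} A.~Barvinok and J.~A. Hartigan. Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes. \emph{Adv. Appl. Math.} 45, 2010.

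\bibitem{CKXS} L.~Chen, M.~Kouteck\'y, L.~Xu and W.~Shi. New bounds on augmenting steps of block-structured integer programs. \emph{ESA}, 2020. arXiv:1805.03741.

\bibitem{CM} L.~Chen and D.~Marx. Covering a tree with rooted subtrees: parameterized and approximation algorithms. \emph{SODA}, 2018.

\bibitem{CD} M.~Cryan and M.~Dyer. A polynomial-time algorithm to approximately count contingency tables when the number of rows is constant. \emph{J. Comput. Syst. Sci.} 67, 2003.

\bibitem{CDR} M.~Cryan, M.~Dyer and D.~Randall. Approximately counting integral flows and cell-bounded contingency tables. \emph{SIAM J. Comput.} 39, 2010.

\bibitem{CI} P.~Csikv\'ari and A.~Imolay. Covers, orientations and factors. \emph{Electron. J. Combin.} 27, 2020.

\bibitem{CKLPP} J.~Cslovjecsek, M.~Kouteck\'y, A.~Lassota, M.~Pilipczuk and A.~Polak. Parameterized algorithms for block-structured integer programs with large entries. \emph{SODA}, 2024.

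\bibitem{DDHSW} D.~Dadush, A.~D\"urr, T.~Hamm, J.~Schmidt and K.~W\c{e}grzycki. A simple algorithm for counting solutions to integer programs. arXiv:2610.19200, 2026.

\bibitem{DHOW} J.~A. De Loera, R.~Hemmecke, S.~Onn and R.~Weismantel. $N$-fold integer programming. \emph{Discrete Optim.} 5, 2008.

\bibitem{DO} J.~A. De Loera and S.~Onn. The complexity of three-way statistical tables. \emph{SIAM J. Comput.} 33, 2004.

\bibitem{DS} P.~Diaconis and B.~Sturmfels. Algebraic algorithms for sampling from conditional distributions. \emph{Ann. Statist.} 26, 1998.

\bibitem{Dyer} M.~Dyer. Approximate counting by dynamic programming. \emph{STOC}, 2003.

\bibitem{DKM} M.~Dyer, R.~Kannan and J.~Mount. Sampling contingency tables. \emph{Random Structures Algorithms} 10, 1997.

\bibitem{GKMSVV} P.~Gopalan, A.~Klivans, R.~Meka, D.~\v{S}tefankovi\v{c}, S.~Vempala and E.~Vigoda. An FPTAS for \#Knapsack and related counting problems. \emph{FOCS}, 2011.

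\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HKW} R.~Hemmecke, M.~K\"oppe and R.~Weismantel. Graver basis and proximity techniques for block-structured separable convex integer minimization problems. \emph{Math. Program.} 145, 2014.

\bibitem{HOR} R.~Hemmecke, S.~Onn and L.~Romanchuk. $N$-fold integer programming in cubic time. \emph{Math. Program.} 137, 2013.

\bibitem{HS} S.~Ho\c{s}ten and S.~Sullivant. A finiteness theorem for Markov bases of hierarchical models. \emph{J. Combin. Theory Ser. A} 114, 2007.

\bibitem{HMMS} J.~Huh, J.~Matherne, K.~M\'esz\'aros and A.~St.~Dizier. Logarithmic concavity of Schur and related polynomials. \emph{Trans. Amer. Math. Soc.} 375, 2022.

\bibitem{JOW} K.~Jansen, F.~Ohnesorge and C.~Wambsganz. A fixed-parameter algorithm for 4-block integer programming. arXiv:2609.23711, 2026.

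\bibitem{JVV} M.~Jerrum, L.~Valiant and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.} 43, 1986.

\bibitem{KLL} M.~Kouteck\'y, A.~Lassota and K.~Ligthart. 4-block integer programming is in FPT. arXiv:2609.26746, 2026.

\bibitem{LL} A.~Lassota and K.~Ligthart. Solving 4-block integer linear programs faster using affine decompositions of the right-hand sides. arXiv:2601.23083, 2026.

\bibitem{Len} H.~W. Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8, 1983.

\bibitem{Lig} K.~Ligthart. Value functions of separable convex integer programs are periodically convex. arXiv:2606.30330, 2026.

\bibitem{NY} A.~Nemirovski and D.~Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem{OPW} T.~Oertel, J.~Paat and R.~Weismantel. A colorful Steinitz lemma with application to block-structured integer programs. \emph{Math. Program.} 204, 2024.

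\bibitem{SS} F.~Santos and B.~Sturmfels. Higher Lawrence configurations. \emph{J. Combin. Theory Ser. A} 103, 2003.

\bibitem{SJ} A.~Sinclair and M.~Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Inform. and Comput.} 82, 1989.

\bibitem{VGZC} S.~Veselov, D.~Gribanov, N.~Zolotykh and A.~Chirkov. A polynomial algorithm for minimizing discrete convic functions in fixed dimension. \emph{Discrete Appl. Math.} 283, 2020.

\bibitem{Win} T.~Windisch. Rapid mixing and Markov bases. \emph{SIAM J. Discrete Math.} 30, 2016.

\end{thebibliography}

\end{document}
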